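\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\title{A short proof of the Paris--Rolfsen theorem on commensurable geometric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paris and Rolfsen proved that, with three exceptions, an injective subsurface other than an unmarked annulus can be recovered from the commensurability class of the mapping classes supported on it. We give a short proof of their theorem, including boundary, marked points and the exceptional cases. The main point is that a geodesic subsurface contains a simple closed geodesic exactly when it supports a nonzero power of the corresponding Dehn twist. This follows from the positivity of a product of $2\times2$ matrices.
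\end{abstract}

\centerline{{\it Mathematics Subject Classification:} Primary 57K20; Secondary 20F38}

\section{Introduction}

Let $M$ be a compact connected oriented surface, and $P$ a finite set of marked points in its interior. The {\it mapping class group} $\M(M,P)$ consists of the orientation-preserving homeomorphisms that preserve $P$ and fix $\partial M$ pointwise, taken up to isotopy. Isotopies in $M$ are always ambient and fix $\partial M\cup P$ pointwise.

By a {\it subsurface} we mean a compact connected surface $N$ in the interior of $M$ whose boundary misses $P$. Extension by the identity maps $\M(N,N\cap P)$ into $\M(M,P)$. The image is the {\it geometric subgroup} $G(N)$. Since $G(h(N))=[h]G(N)[h]^{-1}$, isotopic subsurfaces have the same geometric subgroup.

The main theorem of Paris and Rolfsen \cite[Theorem 6.5]{PR} is a strong converse. For injective subsurfaces other than unmarked annuli, commensurability of $G(N)$ and $G(N')$ already forces $N$ and $N'$ to be isotopic, unless they are the two halves of a doubled pantalon. The full statement is Theorem \ref{main} below.

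Our proof takes place in a hyperbolic metric in which $N$ and $N'$ have geodesic boundary. A simple closed geodesic lies in $N$ if and only if a nonzero power of its twist lies in $G(N)$. So the commensurability class of $G(N)$ determines the simple closed geodesics in $N$. Among these, the boundary curves are the ones that cross no other. Section 2 compares this argument with earlier ones, Section 3 proves two facts about geodesics, Section 4 obtains the criterion for twists, and Section 5 deduces the theorem.

Two examples from \cite{PR} show why there are exceptions.

\bigskip\noindent
{\bf Examples:} (1) Three disjoint nonseparating curves can cut a closed surface of genus two into two three-holed spheres. Both halves have the geometric subgroup generated by the three twists.

(2) For a disk with two marked points, the twist along the boundary is the square of a generator of the mapping class group. The disk and a thin annulus around its boundary therefore have commensurable geometric subgroups.

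\section{Earlier proofs}

Paris and Rolfsen choose pantalon decompositions of $N$ and of its complement, and locate each boundary curve of $N'$ among the decomposing curves by means of commuting twists. This requires the bigon criterion, a formula for the intersection number of a curve with its twisted images, criteria for powers of twists to be equal or to commute, and several results on isotopies of curves \cite[Propositions 3.2--3.7, 3.10 and 6.2]{PR}. Stukow \cite{St} follows the same plan in extending the theorem to disconnected subsurfaces and nonorientable surfaces.

Another approach goes through the support, or active subsurface, of a pure subgroup, which does not change on passing to finite index; see \cite{Iv} and \cite[Section 6]{BM}. It rests on the Nielsen--Thurston classification.

The proof below uses no result of \cite{PR}. It needs no pantalon decompositions, geometric intersection numbers, commutation criteria or Nielsen--Thurston theory. In their place it uses elementary hyperbolic geometry, including the straightening of a single curve. The facts we quote about curves and mapping classes are stated as (F1)--(F3).

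Several ideas are borrowed. The passage to powers of twists, the enlargement of $M$ to a surface without boundary, the shape of the curve in Proposition \ref{cross}, and the computation in Proposition \ref{double} come from \cite{PR}. Describing a subsurface by its geodesic representative and the curves it contains is standard; see \cite[Section 2.1.3]{BKMM}. Both statements in Section 3 are well known. In particular, the growth of length under twisting is classical (compare \cite{Ke}), and our computation with traces is a variant of the large powers argument of Baumslag \cite{Ba}, whose projective form appears in \cite{KKM}. What we contribute is the short route from these ideas to the theorem.

\section{Geodesics and Dehn twists}

All hyperbolic surfaces will be oriented, complete and of finite area, with compact geodesic boundary, possibly empty. By Gauss--Bonnet they have negative Euler characteristic. The word {\it geodesic} will mean a simple closed geodesic. Two distinct geodesics that meet do so transversely, and we say that they {\it cross}.

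We quote two textbook facts about a simple closed curve $c$ in the interior of a connected hyperbolic surface $Y$.

\medskip\noindent
(F1) If $c$ is homotopic neither to a point nor into a cusp, then it is homotopic in $Y$ to a geodesic.

\medskip\noindent
(F2) If $c$ cuts $Y$ into pieces of negative Euler characteristic, then a compactly supported isotopy of the interior of $Y$ carries $c$ onto a geodesic.

\medskip\noindent
For (F1) see \cite[Propositions 1.3 and 1.6]{FM}. Statement (F2) combines (F1) with the Baer--Epstein theorem that homotopic noncontractible simple closed curves are ambient isotopic \cite[Theorem 2.1]{Ep}, \cite[Propositions 1.10 and 1.11]{FM}.

For the rest of this section, $X$ is a connected hyperbolic surface without boundary. As in \cite{PR}, the right Dehn twist along a curve $a$ is written $A$.

\begin{proposition}\label{twist}
If the geodesics $a$ and $b$ of $X$ cross, then no power $A^k$ with $k\ne0$ fixes the free homotopy class of $b$.
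\end{proposition}

\pf Cover $X$ by the upper half-plane so that the imaginary axis, directed upward, covers $b$. Then $b$ is represented by a diagonal matrix $\beta\in SL(2,\mathbb R)$ with positive diagonal entries. One period of the axis, starting at a point not over $a$, meets successive lifts $L_1,\dots,L_m$ of $a$, where $m\ge1$. The endpoints of $L_i$ are real numbers $u_i<0<v_i$.

For $n>0$, the curve $A^n(b)$ follows $b$, turning right at each crossing to run $n$ times around $a$. Lifting this path shows that it is represented by
$$
\alpha_1^n\alpha_2^n\cdots\alpha_m^n\,\beta ,
$$
where $\alpha_i$ translates along $L_i$, toward $v_i$, through the length $\ell$ of $a$. Put $\lambda=e^{\ell/2}>1$. We may take $\alpha_i$ to be the matrix with eigenvectors $(v_i,1)$ and $(u_i,1)$ and respective eigenvalues $\lambda$ and $\lambda^{-1}$. Then, as $n\to\infty$,
$$
\lambda^{-n}\alpha_i^n\longrightarrow
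\frac1{v_i-u_i}\begin{pmatrix}v_i&-u_iv_i\\ 1&-u_i\end{pmatrix}.
$$
All four entries of the limit are positive. Hence $\lambda^{-mn}\tr(\alpha_1^n\cdots\alpha_m^n\beta)$ has a positive limit, and the traces themselves tend to infinity.

The absolute value of the trace depends only on the free homotopy class. If $A^k$ fixed the class of $b$, these absolute values would form a periodic sequence. \qed

\bigskip\noindent
{\bf Definition:} A {\it geodesic subsurface} of $X$ is a closed subset which is a surface, not necessarily connected, bounded by finitely many disjoint geodesics.

\begin{proposition}\label{cross}
A geodesic $a$ that meets the interior of a geodesic subsurface $S$ crosses some geodesic contained in $S$.
\end{proposition}

\pf If $a$ meets $\partial S$, it crosses a component of $\partial S$. So we may suppose that $S$ is connected and contains $a$ in its interior. It suffices to find a simple closed curve $b$ in $S$ that cannot be homotoped off $a$ within $S$. Indeed, (F1) then makes $b$ homotopic in $S$ to a geodesic. This geodesic meets $a$, and it is not $a$, because $a$ can be pushed off itself.

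If $a$ does not separate $S$, take a curve $b$ that crosses $a$ once. Its intersection number with $a$ is nonzero modulo two.

If $a$ separates $S$, collapse $a$ to a point $x$, obtaining two surfaces $S_1$ and $S_2$ joined at $x$. Both sides of $a$ have negative Euler characteristic, so $\chi(S_i)\le0$, and $S_i$ contains a noncontractible simple loop $b_i$ through $x$. Open these loops into arcs ending on $a$, and slide the ends along $a$ until they match. The two arcs form a simple closed curve $b$ whose image in $\pi_1(S_1)*\pi_1(S_2)$ is $b_1b_2^{\pm1}$. This element is not conjugate into either factor, so $b$ cannot be homotoped off $a$. \qed

\section{Subsurfaces in geodesic position}

An annulus is {\it unmarked} if it misses $P$.

\bigskip\noindent
{\bf Definition:} A subsurface $N$ other than an unmarked annulus is {\it injective} if:

1) neither $N$ nor any component of $\overline{M\setminus N}$ is a disk with fewer than two marked points;

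2) no component of $\overline{M\setminus N}$ is an unmarked annulus with both boundary curves in $\partial N$.

\bigskip
These are the conditions of \cite[Section 6]{PR}. They imply that $\M(N,N\cap P)$ is isomorphic to $G(N)$, but we shall not need this. We use them in the following form. If $N\ne M$, then $N$ and all the components of $\overline{M\setminus N}$ have negative Euler characteristic once $P$ is removed, except for unmarked annuli running from $\partial N$ to $\partial M$. In particular $\chi(M\setminus P)<0$, and we assume this inequality for the rest of the section.

Fix a collar $K$ of $\partial M$ that misses $P$, and put $M_0=\overline{M\setminus K}\setminus P$. Give $M_0$ a hyperbolic metric, with cusps at $P$. Let $X$ be the double of $M_0$ along its boundary, or $X=M_0$ if the boundary is empty. Identifying $K$ with a collar in the second half of the double, we have
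$$
M_0\subset M\setminus P\subset X .
$$
Homeomorphisms and isotopies that fix $\partial M$ and preserve $P$ extend to $X$ by the identity. Thus $\M(M,P)$ acts on the free homotopy classes of closed curves in $X$.

We say that $N$ is in {\it geodesic position} if $N\setminus P$ is a geodesic subsurface of $X$ contained in $M_0$.

\begin{proposition}\label{straight}
Every injective subsurface $N$ other than an unmarked annulus is isotopic to one in geodesic position.
\end{proposition}

\pf We may suppose $N\ne M$. The exceptional annuli above, together with thin collars of the remaining components of $\partial M$, form a collar of $\partial M$. By uniqueness of collars, we may assume after an isotopy that this collar is $K$. Then $N\setminus P\subset M_0$, and the components $c_1,\dots,c_l$ of $\partial N$ not in $\partial M_0$ cut $M_0$ into pieces of negative Euler characteristic.

Suppose that $c_1,\dots,c_{j-1}$ are already geodesics. Cut $M_0$ along them, and let $Y$ be the component containing $c_j$. Each part into which $c_j$ cuts $Y$ is assembled along circles from the pieces just mentioned, so it has negative Euler characteristic. By (F2), we can make $c_j$ a geodesic without moving $K$, $P$ or the earlier curves. Induction on $j$ finishes the proof. \qed

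\begin{proposition}\label{member}
Let $N$ be in geodesic position and let $a\subset M_0$ be a geodesic. Then $a\subset N$ if and only if $A^k\in G(N)$ for some $k\ne0$.
\end{proposition}

\pf If $a\subset N$, then $A\in G(N)$. If not, $a$ meets the interior of the geodesic subsurface $S=\overline{X\setminus N}$. By Proposition \ref{cross}, it crosses a geodesic $b\subset S$. Every element of $G(N)$ has a representative that is the identity on $S$, and so fixes the class of $b$. By Proposition \ref{twist}, no nonzero power of $A$ does. \qed

\section{Commensurability}

Two subgroups are {\it commensurable} if their intersection has finite index in each. In that case every element of one has a nonzero power in the other.

\bigskip\noindent
{\bf Definitions:} A {\it pantalon} of type I, II or III is, respectively, a disk with two marked points, an annulus with one, or a three-holed sphere with none. The triple $(M,N,P)$ is a {\it doubled pantalon} of a given type if $M$ is closed and both $N$ and $\overline{M\setminus N}$ are pantalons of that type.

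\bigskip
Our last quoted fact is needed only to describe the exceptions; see \cite[Sections 2.2 and 3.6]{FM}.

\medskip\noindent
(F3) The mapping class group of a pantalon of type II or III is generated by the boundary twists. That of type I is generated by a half-twist, which exchanges the marked points and whose square is the boundary twist.

\begin{proposition}\label{double}
Let $(M,N,P)$ be a doubled pantalon and $N'=\overline{M\setminus N}$. In types II and III, $G(N)=G(N')$. In type I, these groups are commensurable but different.
\end{proposition}

\pf In types II and III, both groups are generated by the twists along the common boundary. In type I, the twist along the common boundary generates a subgroup of index at most two in each. The groups differ, since $G(N')$ fixes both points of $N\cap P$ and $G(N)$ does not. \qed

\bigskip
For subsurfaces $N$ and $N'$, consider the following conditions:

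a) $G(N)$ and $G(N')$ are commensurable;

b) $G(N)=G(N')$;

c) $N$ is isotopic to $N'$;

d) $N$ is isotopic to $N'$ or to $\overline{M\setminus N'}$.

\begin{theorem}[Paris--Rolfsen]\label{main}
Let $N$ and $N'$ be injective subsurfaces of $M$, neither of them an unmarked annulus.

i) When $(M,N,P)$ is not a doubled pantalon, (a), (b) and (c) are equivalent.

ii) When it is a doubled pantalon of type II or III, (a), (b) and (d) are equivalent.

iii) When it is a doubled pantalon of type I, (b) is equivalent to (c), (a) is equivalent to (d), and the first pair implies the second.
\end{theorem}

\pf We always have $(c)\Rightarrow(b)\Rightarrow(a)$. Assume (a). If $N=N'=M$, then (c) holds. Otherwise $\chi(M\setminus P)<0$, and by Proposition \ref{straight} we may put each of $N$ and $N'$ in geodesic position. Write $\C(N)$ for the set of geodesics contained in $N$.

\medskip
Step 1: $\partial N=\partial N'$. A twist has a nonzero power in $G(N)$ if and only if it has one in $G(N')$. So Proposition \ref{member} gives
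$$
\C(N)=\C(N').
$$
A component of $\partial N$ crosses no member of $\C(N)$, since a curve crossing it must leave $N$. Every other member of $\C(N)$ crosses some member, by Proposition \ref{cross}. Thus $\C(N)$ determines $\partial N$, and the two boundaries agree.

\medskip
Step 2: Either $N=N'$, or they are the two halves of a doubled pantalon. By Step 1, the interiors of $N$ and $N'$ are components of $M\setminus\partial N$. Suppose they are different components. Then $\partial N\ne\emptyset$, and $N$ and $N'$ lie on opposite sides of each boundary curve. Their union is a closed surface, so it is all of $M$. Moreover, every member of $\C(N)=\C(N')$ lies in $N\cap N'=\partial N$.

By (F2), no curve can therefore cut $N\setminus P$ into pieces of negative Euler characteristic. A nonseparating curve would do so, and hence $N$ is planar. If $N$ had four or more boundary curves and marked points in total, a curve enclosing two of them would also do so. As $\chi(N\setminus P)<0$, there are exactly three, and $N$ is a pantalon. So is $N'$, and the types agree because the boundaries do.

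\medskip
We have shown that (a) implies (d) in every case, and that it implies (c) unless $(M,N,P)$ is a doubled pantalon. This proves (i). For a doubled pantalon, Proposition \ref{double} gives $(d)\Rightarrow(b)$ in types II and III, which proves (ii). In type I it gives $(d)\Rightarrow(a)$. It also shows that (b) rules out the second alternative in (d), so that $(b)\Rightarrow(c)$. This proves (iii). \qed

\end{document}
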